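# A short proof of the Bonk–Eremenko theorem on the spherical Bloch radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonk and Eremenko proved that every nonconstant meromorphic function in the plane has inverse branches in spherical discs of radii arbitrarily close to $\arctan\sqrt8$, and that this constant is sharp. We give a short proof from the formulas of Euler, Stokes and Jensen. It also gives their estimates for functions in a disc, now with an explicit constant. A final section, not needed for these results, uses the same argument to prove their conjecture on surfaces with general cone angles.

## 1. Introduction

Identify the Riemann sphere with the unit sphere $\Sigma\subset\mathbb R^3$, and write $D(R)=\{|z|<R\}$. For a nonconstant meromorphic function $f$, let $\mathfrak B(f)$ be the supremum of the radii of open spherical discs in which a holomorphic branch of $f^{-1}$ exists. A critical point has *order* $k$ if the local degree there is $k+1$. Put

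$$\beta_1=\arctan\sqrt8=\arccos\tfrac13,\qquad \beta_2=\tfrac\pi2 .$$

**Theorem 1.** *Let $m\in\{1,2\}$ and $0<\varepsilon<\beta_m$. Let $f$ be a nonconstant meromorphic function in $D(R)$ whose critical points all have order at least $m$ (no restriction if $m=1$). If $\mathfrak B(f)\le\beta_m-\varepsilon$, then*

$$\frac{|f'(z)|}{1+|f(z)|^2}\le \exp\big((240/\varepsilon)^4\big)\,\frac{R}{R^2-|z|^2},\qquad z\in D(R).$$

**Corollary 2.** *Every nonconstant meromorphic function in $\mathbb C$ satisfies $\mathfrak B(f)\ge\arctan\sqrt8$. If all its critical points have order at least $2$, then $\mathfrak B(f)\ge\pi/2$. Both bounds are attained.*

### Previous work

Apart from the explicit constant, these statements are Theorems 1.1–1.3 of Bonk and Eremenko [3]. The earlier general lower bounds were $\pi/4$, due to Ahlfors, and $\pi/3$, due to Pommerenke. Minda obtained bounds depending on the orders of the critical points. See [3, §1] for this history.

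For rational and elliptic functions the bound $\beta_1$ was proved in [2]. In the rational case there is a simple counting argument, sketched in [4, §2], based on the fact that a spherical triangle of circumradius less than $\beta_1$ has area less than $\pi$.

For general functions the only proof I know is that of [3]. It removes asymptotic values by quasiconformal approximation and orbifold uniformization, and then uses a geodesic tiling from [2] with vertices at the critical points. It deforms the tiles into Euclidean triangles, and finishes with the Ahlfors–Schwarz lemma and Mori's theorem. Five of its seven sections estimate the distortion of angles under this deformation. Degenerating triangles are the main difficulty. Oh [7] later gave an isoperimetric proof of hyperbolicity for such tiled surfaces, but under the extra assumption that all angles are bounded below.

### What is new

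The proof below uses none of those steps. Its new ingredient is Proposition 5. It says that if $\mathfrak B(f)<\beta_1$, then on discs in the domain of $f$

$$\text{spherical area}\ \le\ 2a\cdot\#\{\text{critical points}\}+O(\text{spherical boundary length}),\qquad a<\pi .$$

Jensen's formula gives, on average, an opposite inequality with $2\pi$ in place of $2a$, and the theorem follows.

To prove the proposition, we finely triangulate the disc and move the image of each vertex to the image of a nearby critical point or marked boundary point. By Stokes' theorem this changes the total *signed* area only by a boundary term. By Euler's formula only about two triangles per critical point fail to collapse. The resulting triangles may overlap, fold or degenerate, so their shapes never need to be estimated. Everything happens on a compact disc, so asymptotic values play no role.

The use of the area bound $\pi$ comes from [2], and the count of triangles is akin to Fejes Tóth's bound for coverings of the sphere [6]. Section 4 uses Ahlfors's length–area method [1] and the rescaling familiar from Zalcman's lemma [8]. No theorem from these sources or from [3] is assumed.

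### Notation

Let $\lambda=2|f'|/(1+|f|^2)$, and let $Z$ be the set of critical points of $f$. **Lengths and distances in the domain are measured in the metric $\lambda|dz|$.** Thus the length of a path is the spherical length of its image. For a Euclidean disc $D$ whose closure lies in the domain, put

$$A(D)=\iint_D\lambda^2\,dx\,dy,\qquad L(D)=\int_{\partial D}\lambda\,|dz| .$$

Let $\nu$ be the measure that counts critical points with their orders. Since the sphere has curvature $1$, we have, in the sense of distributions,

$$\Delta\log\lambda=2\pi\nu-\lambda^2. \tag{1}$$

A *cap* is a closed spherical disc. For $0<\rho<\pi/2$, let $a(\rho)$ be the largest area of a geodesic triangle in a cap of radius $\rho$.

## 2. Two elementary lemmas

**Lemma 3.** *If $m\in\{1,2\}$ and $0<\eta<\beta_m$, then $a(\beta_m-\eta)\le m\pi-\eta$.*

*Proof.* For $m=2$, the whole cap has area $2\pi(1-\sin\eta)\le2\pi-\eta$.

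Let $m=1$ and $\rho=\beta_1-\eta$. By the classical formula of Euler and Lagrange (see [5]), the area $\Omega\in(0,2\pi)$ of a nondegenerate triangle with vertices $x,y,z\in\Sigma$ satisfies

$$\cot\frac\Omega2=\frac{1+x\cdot y+y\cdot z+z\cdot x}{|\det(x,y,z)|}=\frac{|x+y+z|^2-1}{2\,|\det(x,y,z)|}. \tag{2}$$

Taking the scalar product with the centre of the cap gives $|x+y+z|\ge3\cos\rho>1$. Also $|\det(x,y,z)|\le1$. By the concavity of the cosine on $[0,\beta_1]$,

$$\cot\frac\Omega2\ge\frac{9\cos^2\rho-1}{2}\ge3\cos\rho-1\ge\frac{2\eta}{\beta_1}\ge\eta\ge\tan\frac\eta2 .$$

Hence $\Omega\le\pi-\eta$. ∎

**Lemma 4.** *Suppose that $\mathfrak B(f)\le b<\pi$ and that the closed disc $\overline D$ lies in the domain of $f$. Then every point of $D$ is at distance at most $b$ from $Z\cup\partial D$.*

*Proof.* Otherwise some $z\in D$ is at distance greater than $s$ from $Z\cup\partial D$, where $b<s<\pi$. The points within distance $s$ of $z$ form a compact subset of $D\setminus Z$. So the exponential map $\exp_z$ of the metric $\lambda|dz|$ is defined on the tangent disc of radius $s$.

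Since $f$ is a local isometry off $Z$, we have $f\circ\exp_z=\exp_{f(z)}\circ\, df_z$. The right side is a diffeomorphism $h$ of the open tangent disc onto a spherical disc of radius $s$. Then $\exp_z\circ\, h^{-1}$ is a continuous, hence holomorphic, branch of $f^{-1}$ in that disc. This contradicts $\mathfrak B(f)\le b$. ∎

## 3. The area inequality

**Proposition 5.** *Let $f$ be nonconstant and meromorphic near a closed disc $\overline D$, with $n$ distinct critical points in $D$ and none on $\partial D$. Suppose that every point of $D$ is at distance at most $b$ from $Z\cup\partial D$. Let $\eta>0$ satisfy $\rho:=b+3\eta<\pi/2$. Then $A=A(D)$ and $L=L(D)$ satisfy*

$$A\le 2a(\rho)\Big(n+\frac L\eta\Big)+L. \tag{3}$$

*Proof.* Mark $N=\lceil L/\eta\rceil$ points on $\partial D$ that divide it into arcs of length at most $\eta$. Call these points and the $n$ critical points the *roots*.

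**Step 1. A fine triangulation.** Take a square grid so fine that every straight segment in $\overline D$ lying in one closed square has length at most $\eta/4$. Join each grid node in $D$ to $Z\cup\partial D$ by a simple polygonal path in $\overline D$ of length at most $b+\eta/4$.

Draw the grid lines, the full lines containing the segments of these paths, and two lines through each root that meet $D$. They cut $\overline D$ into finitely many convex cells. The vertices of the cells are the points where the lines meet each other or $\partial D$. Join an interior point of each cell to the vertices of that cell. This divides $\overline D$ into triangles, where a side on $\partial D$ is a circular arc. The triangulation has three properties.

- (a) Every root is a vertex.
- (b) The image under $f$ of each triangle lies in a cap of radius $\eta$.
- (c) Every vertex is joined to $Z\cup\partial D$ by an edge path of length at most $b+\eta$.

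Properties (a) and (b) are immediate. For (c), go from the given vertex to a vertex of its cell, then along one of the lines to a grid line, and then along the grid line to a node. Each of these three moves has length at most $\eta/4$. Finally follow the path chosen for that node. Stop early if $Z\cup\partial D$ is reached.

**Step 2. A forest.** At each vertex not in $Z\cup\partial D$, choose the first edge of a shortest edge path to $Z\cup\partial D$. The edge-path distance to $Z\cup\partial D$ strictly decreases along this edge. At each unmarked vertex on $\partial D$, choose the boundary edge leading clockwise.

Following the chosen edges from any vertex, we reach a root after a length of at most $b+2\eta$. So the chosen edges form a spanning forest of $n+N$ trees, each containing exactly one root. (A tree may be a single vertex.) Label each vertex $v$ by

$$g(v)=f(\text{the root of the tree containing }v)\in\Sigma .$$

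Then $g(v)$ is within $b+2\eta$ of $f(v)$. By (b), for each triangle $T$ there is a cap $B_T$ of radius $\rho$ that contains $f(T)$ and the labels of the three vertices of $T$.

**Step 3. Euler's formula.** Let $M$ be the number of triangles whose three labels are distinct. We claim that

$$M\le2(n+N)-2\le 2\Big(n+\frac L\eta\Big). \tag{4}$$

The second inequality follows from the choice of $N$. For the first we may assume $M\ge1$. Add to the forest a new vertex inside each of these $M$ triangles, joined within the triangle to its three corners. Then contract each tree to a point.

The result is a planar bipartite graph with $V=n+N+M$ vertices and $E=3M$ edges. It has no multiple edges, since corners with distinct labels belong to distinct trees. For such a graph with $V\ge3$, Euler's formula gives $E\le2V-4$. Thus $M\le2(n+N)-4$, which proves (4).

**Step 4. Stokes' theorem.** Let $\omega$ be the area form of $\Sigma$, oriented so that $f^*\omega=\lambda^2dx\wedge dy$. For a closed piecewise smooth curve $\gamma$ in an open hemisphere, define its *signed area* by $\sigma(\gamma)=\int_\gamma\alpha$, where $\alpha$ is a primitive of $\omega$ on that hemisphere. This depends neither on $\alpha$ nor on the hemisphere, because a nonempty intersection of two open hemispheres is simply connected.

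Write $[x,y]$ for the shortest arc from $x$ to $y$. For an oriented edge $e$ from $u$ to $v$, consider the closed curve

$$\gamma_e=f(e)+[f(v),g(v)]+[g(v),g(u)]+[g(u),f(u)] .$$

It lies in $B_T$ for each triangle $T$ adjacent to $e$, since $B_T$ is convex. So $\sigma(\gamma_e)$ is defined, and it changes sign when $e$ is reversed.

Let $T$ have vertices $u,v,w$ in counterclockwise order, and put

$$\Gamma_T=[g(u),g(v)]+[g(v),g(w)]+[g(w),g(u)].$$

In the sum of the three curves $\gamma_e$ with $e\subset\partial T$, the arcs joining the image of a vertex to its label cancel. What remains is $f(\partial T)-\Gamma_T$. Stokes' theorem, applied with a primitive of $\omega$ near $B_T$, therefore gives

$$\iint_T\lambda^2\,dx\,dy=\sigma(\Gamma_T)+\sum_{e\subset\partial T}\sigma(\gamma_e).$$

We always have $|\sigma(\Gamma_T)|\le a(\rho)$, and $\sigma(\Gamma_T)=0$ if two labels coincide. When we sum over $T$, the interior edges cancel. Hence

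$$A\le a(\rho)M+\sum_{e\subset\partial D}\sigma(\gamma_e), \tag{5}$$

with the boundary edges oriented counterclockwise.

Let $e$ be such an edge, from $u$ to $v$, and put $p=g(u)$. If $v$ is unmarked, then $g(v)=p$. If $v$ is marked, then $g(v)=f(v)$. In both cases

$$\gamma_e=f(e)+[f(v),p]+[p,f(u)],$$

and this curve lies within distance $\eta$ of $p$. In geodesic polar coordinates $(r,\theta)$ about $p$, take the primitive $\alpha=(1-\cos r)\,d\theta$. It vanishes along the two radial arcs, and its norm is $\tan(r/2)\le1$. So $\sigma(\gamma_e)$ is at most the length of $e$, and the sum in (5) is at most $L$. Now (4) gives (3). ∎

## 4. Proof of Theorem 1 and Corollary 2

The next lemma is about the density $\lambda$ alone. Its proof uses only the continuity of $\lambda$ and equation (1), where $\nu\ge 0$ is carried by the discrete zero set $Z$ of $\lambda$.

**Lemma 6.** *Let $\lambda$ be defined in $D(R)$, let $0<\delta\le1$, and put $H=2500\,\delta^{-4}$. Suppose that*

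$$(1+\delta)A(D)\le2\pi\nu(D)+\frac3\delta L(D) \tag{6}$$

*for every disc $D$ with $\overline D\subset D(R)$ and $Z\cap\partial D=\emptyset$. Then*

$$\lambda(z)\le4\exp(eH)\,\frac{R}{R^2-|z|^2}.$$

*Proof.* We first prove the following statement:

$$\text{if }\lambda(0)=1\text{ and }\lambda\le2\text{ in }D(R),\text{ then }\log R\le eH. \tag{7}$$

Suppose instead that $\log R>eH$. Write $A(t),L(t),\nu(t)$ for the quantities belonging to $D(t)$. By (1), Jensen's formula reads

$$\int_0^{2\pi}\log\lambda(re^{i\theta})\,d\theta=\int_0^r\big(2\pi\nu(t)-A(t)\big)\frac{dt}t. \tag{8}$$

Since $A(t)\le4\pi t^2$, the mean of $\log\lambda$ on $|z|=r$ is at least $-r^2$. By the convexity of the exponential function,

$$A(1)\ge\int_0^12\pi re^{-2r^2}dr=\frac\pi2(1-e^{-2})>1 .$$

For $0\le s<\log R$, put $\Phi(s)=\int_0^{e^s}A(t)\,dt/t$. Then $\Phi'(s)=A(e^s)\ge1$, and so $\Phi(s)\ge s$.

Using $L(t)\le4\pi t$ for $t\le1$, and then the Cauchy–Schwarz inequality, we get

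$$\int_0^{e^s}L(t)\frac{dt}t\le4\pi+\iint_{1<|z|<e^s}\frac{\lambda}{|z|}\,dx\,dy\le4\pi+\sqrt{2\pi s\,\Phi'(s)} .$$

The left side of (8) is at most $2\pi\log2$, and (6) holds for almost all of the discs $D(t)$. Integrate (6) against $dt/t$ and multiply by $\delta$. For $1\le s<\log R$ this gives

$$\delta^2\Phi(s)\le2\pi\log2+12\pi+3\sqrt{2\pi s\,\Phi'(s)}\le50\sqrt{s\,\Phi'(s)} .$$

Thus $\Phi'(s)/\Phi(s)^2\ge1/(Hs)$. Integrating from $H$ to $eH$ yields

$$\frac1{\Phi(H)}-\frac1{\Phi(eH)}\ge\frac1H ,$$

which contradicts $\Phi(H)\ge H$. This proves (7).

Both (1) and (6) are preserved when $\lambda$ is replaced by $(\lambda\circ\phi)|\phi'|$, where $\phi$ is a Möbius map of a disc into $D(R)$. So it suffices to prove the lemma for $R=1$ and $z=0$.

Let $\mu>0$ be the maximum of $(\frac12-|z|)\lambda(z)$ on $|z|\le\frac12$, attained at $z_0$. Then $\lambda\le2\lambda(z_0)$ in the disc about $z_0$ of Euclidean radius $\frac12(\frac12-|z_0|)$. Hence (7) applies to the density

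$$w\mapsto\frac{\lambda\big(z_0+w/\lambda(z_0)\big)}{\lambda(z_0)},\qquad w\in D(\mu/2).$$

It follows that $\lambda(0)\le2\mu\le4\exp(eH)$. ∎

**Proof of Theorem 1.** Put $b=\beta_m-\varepsilon$, $\eta=\varepsilon/4$ and $\delta=\eta/(2\pi)<1/16$. Then $\rho=b+3\eta=\beta_m-\eta$, and Lemma 3 gives

$$a(\rho)\le m\pi-\eta\le m\pi(1-\delta).$$

Let $D$ be a disc as in Lemma 6, containing $n$ distinct critical points. Then $mn\le\nu(D)$. By Lemma 4 and Proposition 5,

$$A(D)\le(1-\delta)\,2\pi\nu(D)+\Big(\frac2\delta+1\Big)L(D).$$

Multiplying by $1+\delta$ gives (6). By Lemma 6, the estimate of the theorem holds with the constant

$$2\exp\big(2500\,e\,(8\pi/\varepsilon)^4\big)\le\exp\big((240/\varepsilon)^4\big).\qquad∎$$

**Proof of Corollary 2.** Suppose that all critical points have order at least $m$ and that $\mathfrak B(f)<\beta_m$. Apply Theorem 1 to the restriction of $f$ to $D(R)$ and let $R\to\infty$. This shows that $f$ is constant, which proves the two lower bounds.

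The extremal examples are the known ones [3, §1]. Let $\wp$ be the Weierstrass function with critical values $\infty$ and $2^{-1/2}e^{2\pi ij/3}$, $j=0,1,2$. These four points are the vertices of a regular tetrahedron inscribed in $\Sigma$, whose spherical faces have circumradius $\arccos\frac13$. So every spherical disc of larger radius contains one of them. All their preimages are critical, so such a disc carries no branch of $\wp^{-1}$. Thus $\mathfrak B(\wp)=\beta_1$.

The function $e^z$ has no critical points and omits the antipodal points $0$ and $\infty$. Hence $\mathfrak B(e^z)=\pi/2$. ∎

This completes the proof of the Bonk–Eremenko theorem.

## 5. Complement: general cone angles

Bonk and Eremenko derive their results from a theorem on surfaces glued from spherical triangles [3, Theorem 1.4]. We did not need that theorem, but our argument proves a stronger form of it.

For $1<q<3$, let $R_q$ be the circumradius of the equilateral spherical triangle with angles $\pi q/3$, and put $R_3=\pi/2$. In particular $R_2=\beta_1$.

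**Theorem 7.** *Let $1<q\le3$ and $0<b<R_q$. Let $S$ be an open simply connected surface with a metric of curvature $1$ outside a closed discrete set $Z$ of cone points, each of total angle at least $2\pi q$. Suppose that every point of $S$ is at distance at most $b$ from $Z$. Then there is a conformal map of the hyperbolic unit disc onto $S$ that is Lipschitz, with a constant depending only on $q$ and $b$.*

Every point $x$ of a spherical triangle with vertices $v_i$, circumcentre $c$ and circumradius $r<\pi/2$ is within $r$ of a vertex. Indeed, write $x=\sum t_iv_i$ with $t_i\ge0$. Then

$$\cos r\sum t_i=x\cdot c\le1=\sum t_i\,(x\cdot v_i),$$

so $x\cdot v_i\ge\cos r$ for some $i$.

Thus the cases $q=2,3$ give [3, Theorem 1.4], with a conformal map in place of a quasiconformal one. The other values of $q$ give the statement conjectured in [3, §1, Remark 1]. Oh [7] proved hyperbolicity in that setting when the angles of the triangles are bounded below. I know of no earlier proof without that assumption.

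*Proof.* By uniformization we may take $S=D(R)$, where $R\le\infty$, with metric $\lambda|dz|$. The density $\lambda$ is continuous and satisfies (1), where $\nu$ has mass $\kappa-1\ge q-1$ at a cone point of angle $2\pi\kappa$. Put $\eta=(R_q-b)/4$ and $\rho=b+3\eta<R_q$. We show that

- (i) $a(\rho)<\pi(q-1)$;
- (ii) inequality (3) still holds, with $n$ the number of cone points in $D$.

Together these give (6) for some small $\delta=\delta(q,b)$. Lemma 6, applied on finite discs, then shows that $R<\infty$ and gives the Lipschitz bound.

*Proof of (i).* A triangle in a cap can be enlarged to an inscribed one by moving its vertices outward along rays from an interior point. Suppose that the vertices of an inscribed triangle divide the boundary circle into arcs of angles $\theta_1,\theta_2,\theta_3$, with sum $2\pi$. Apply (2) to the three triangles with apex at the centre and add their signed areas. This shows that the area is $\sum\psi(\theta_j)$, where

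$$\psi(\theta)=2\arg(1+\tau e^{i\theta}),\qquad \tau=\tan^2\frac\rho2,\qquad \psi'(\theta)=1-\frac{1-\tau^2}{1+\tau^2+2\tau\cos\theta}.$$

At a maximum all $\theta_j$ are positive and the numbers $\psi'(\theta_j)$ are equal. So the numbers $\cos\theta_j$ are equal. Since any two of the angles have sum less than $2\pi$, the angles are equal too.

Hence $a(\rho)$ is the area of the inscribed equilateral triangle. This area increases strictly with $\rho$ and tends to $\pi q-\pi$ as $\rho\to R_q$.

*Proof of (ii).* Every point of $D$ is within $b$ of $Z\cup\partial D$, so the triangulation and the forest can be constructed as before.

There is now no global map $f$. However, each triangle $T$ has an orientation-preserving developing map $f_T:T\to\Sigma$, locally isometric off $Z$ and unique up to a rotation. It can be continued along paths avoiding $Z$, and it has a limit when such a path ends at a point of $Z$. For a corner $v$ of $T$, define the label $g_T(v)$ as the value at the root obtained by continuing $f_T$ along the forest path from $v$.

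For two adjacent triangles, we can rotate one developing map so that the two agree on a given common edge $e$. Their labels at the ends of $e$ then agree too. Signed area is invariant under rotations, so $\sigma(\gamma_e)$ is well defined. Step 4 therefore gives $A\le a(\rho)M+L$, where $M$ again counts the triangles with three distinct labels.

It remains to prove (4) when $M\ge1$. The plane bipartite graph of Step 3 may now have multiple edges. We claim that *every cycle of length two has a vertex in its interior.*

Before contraction, such a cycle is a Jordan curve $J$. It consists of two added edges in a triangle $T$, ending at corners $u$ and $v$, and the path from $u$ to $v$ in one tree $Y$. Let $c$ be the root of $Y$, and suppose that no other tree lies inside $J$. The union of $Y$, $J$ and the interior of $J$ is compact and connected, has connected complement, and contains no root other than $c$. So it has a simply connected neighbourhood $U$ containing no cone point except possibly $c$. The monodromy of $f_T$ in $U\setminus\{c\}$ is generated by a rotation fixing the value at $c$. Hence $g_T(u)=g_T(v)$, contrary to the choice of $T$. This proves the claim.

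If the graph has $C$ components, then it has $E-V+C$ bounded faces. A bounded face with fewer than four sides, counted with multiplicity, is the interior of a cycle of length two with only isolated vertices removed. By the claim there is at least one such vertex. As there are at most $C-1$ isolated vertices, at least $E-V+1$ faces have four or more sides.

Thus $4(E-V+1)\le2E$, that is, $E\le2V-2$. With $E=3M$ and $V=n+N+M$, this is (4). ∎

## References

1. L. V. Ahlfors, *Zur Theorie der Überlagerungsflächen*, Acta Math. **65** (1935), 157–194.
2. M. Bonk and A. Eremenko, *Schlicht regions for entire and meromorphic functions*, J. Anal. Math. **77** (1999), 69–104.
3. M. Bonk and A. Eremenko, *Covering properties of meromorphic functions, negative curvature and spherical geometry*, Ann. of Math. **152** (2000), 551–592; arXiv:math/0009251.
4. A. Eremenko, *Geometric theory of meromorphic functions*, arXiv:2110.07669.
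5. F. Eriksson, *On the measure of solid angles*, Math. Mag. **63** (1990), 184–187.
6. L. Fejes Tóth, *Lagerungen in der Ebene, auf der Kugel und im Raum*, Springer, 1953.
7. B.-G. Oh, *Aleksandrov surfaces and hyperbolicity*, Trans. Amer. Math. Soc. **357** (2005), 4555–4577; arXiv:math/0311054.
8. L. Zalcman, *A heuristic principle in complex function theory*, Amer. Math. Monthly **82** (1975), 813–817.
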